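\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmicx}
\usepackage{algpseudocode}

\spnewtheorem*{maintheorem}{Theorem}{\bf}{\itshape}
\spnewtheorem*{maincorollary}{Corollary}{\bf}{\itshape}

\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\alive}{\mathit{alive}}
\newcommand{\lft}{\mathit{left}}
\newcommand{\lev}{\mathit{level}}
\newcommand{\res}{\mathit{res}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\track}{\mathsf{track}}
\newcommand{\killc}{\mathsf{kill}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\stepn}{\mathsf{step}}

\algtext*{EndFunction}
\algtext*{EndFor}
\algtext*{EndWhile}
\algtext*{EndIf}

\begin{document}
\sloppy

\title{A Short Proof That $L\cdot\Pal$ Is Linear Recognizable Online}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kosolobov, Rubinchik, and Shur proved that appending a palindrome to a language
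adds only a linear term to the time and space of its online recognition. We give
a short self-contained proof of their theorem. The pairs of endpoints of
substrings are covered by dyadic squares. The contribution of each square can be
forecast from scratch, and the forecast goes out of date at most twice. The
resulting algorithm works over any alphabet and needs no multiplication,
division, or lookup tables.

\noindent\textbf{Keywords:} palindrome, palindromic factorization, online
algorithm, linear time, word RAM
\end{abstract}

\section{Introduction}

Splitting a string into palindromes is one of the oldest topics in string
algorithms. A \emph{palindrome} is a string that coincides with its reversal, and
$\Pal$ stands for the set of nonempty palindromes. An \emph{online} recognizer of
a language receives a string letter by letter and, before it gets the next
letter, reports whether the part received so far belongs to the language. It
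works \emph{in $f(n)$ time and space} if $f(n)$ bounds both its total running
time and its working memory on strings of length $n$. The machine is the
unit-cost word RAM, as in~\cite{KRS}.

Manacher~\cite{Manacher} found palindromic prefixes online in linear time. Knuth,
Morris, and Pratt~\cite{KMP} obtained a linear algorithm for products of even
palindromes. Galil and Seiferas~\cite{GS} did so for products of palindromes of
length at least two and for $\Pal^k$ with $k\le4$, leaving the case of larger $k$
open. That case was settled by Kosolobov, Rubinchik, and Shur~\cite{KRS} with the
following theorem, which is the subject of the present paper.

\begin{maintheorem}
There is an absolute constant $\gamma$ with the following property. Whenever a
language $L$ has an online recognizer working in $f(n)$ time and space, the
language $L\cdot\Pal$ has one working in $f(n)+\gamma n$ time and space.
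\end{maintheorem}

\begin{maincorollary}
For every $k\ge1$, the language $\Pal^k$ has an online recognizer working in
$O(kn)$ time and space.
\end{maincorollary}

The proof in~\cite{KRS} starts from an $O(n\log n)$ algorithm, which groups
palindromic suffixes by their periods and keeps partial results for each group;
see also~\cite{FGKK,ISIBT}. This algorithm is then accelerated by predicting one
machine word of answers at a time. Most of the effort goes into keeping the
partial results correct while periods appear and break and predictions fail. The
same scheme, extended by table operations, later gave $O(n)$ algorithms for the
least number of palindromic factors~\cite{BKRS} and for $\Pal^k$ with a bound
independent of $k$~\cite{RS}. These two results concern specific recurrences
rather than an arbitrary $L$, and we do not reprove them.

Our algorithm keeps no partial results for periods. It covers the pairs of
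endpoints of substrings by squares, called tiles, and recomputes the contribution
of a tile directly from the input whenever necessary. One palindrome, the guard
of the tile, tells when this is necessary, and a tile has at most two guards in
its life. Thus large tiles are recomputed rarely, and the time bound is a one-line
sum. Short and long periods are treated alike, and the word size enters only
through the cost of operations on bit vectors. The only result used without
proof is the Fine--Wilf theorem.

Several ingredients are borrowed. Packing bits and computing answers ahead of time
come from~\cite{KRS}. So does the mirror argument of Sect.~\ref{sec:tracker},
which gives a reduced form of the palindromic iterator of~\cite{KRS}, itself an
extension of Manacher's algorithm. The facts in Sect.~\ref{sec:basic} are
standard, and the description of palindromes by a period and the left end of
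that period is used in~\cite{KRS,RS}. Dyadic tilings are familiar from online
multiplication~\cite{FS,Hoeven}. What we add is the use of guarded tiles for
palindromes and the analysis it permits.

Section~\ref{sec:basic} fixes the notation and relates palindromes to periods.
Section~\ref{sec:tracker} shows how to follow the palindromic suffixes of a
growing string. Tiles and their forecasts are studied in Sect.~\ref{sec:tiles},
and Sect.~\ref{sec:linear} assembles the algorithm and proves the theorem.

\section{Centers and Periods}\label{sec:basic}

All intervals consist of integers. The input is $w=w[1..N]$, and \emph{time} $n$
is the moment when $w[1..n]$ has been read. We let $w[0]$ and $w[N{+}1]$ be
symbols that differ from all letters; the second one appears only in proofs. For
$0\le j\le n$, put $w(j,n]=w[j{+}1..n]$. The \emph{center} of this substring is
the integer $j+n$. The empty string counts as a palindrome, though it is not in
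$\Pal$.

A center $c$ is \emph{alive} at time $n$ if $n\le c\le 2n$ and $w(c-n,n]$ is a
palindrome. Removing both end letters of a palindrome leaves a palindrome with
the same center. Hence $c$ is alive during an interval of times, which begins at
time $\lceil c/2\rceil$, when $c$ is \emph{born}. The center $c$ \emph{dies} at
time $n$ if it is alive at time $n-1$ but not at time $n$. A center alive at time
$n-1$ dies at time $n$ exactly when $w[c{-}n{+}1]\ne w[n]$.

An integer $p\in[1,|u|]$ is a \emph{period} of a string $u$ if the prefix and the
suffix of $u$ of length $|u|-p$ are equal.

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{lem:fw}
If $u$ has periods $p$ and $q$ with $p+q\le|u|$, then $u$ has period $\gcd(p,q)$.
\end{lemma}

\begin{lemma}\label{lem:suffix}
Let $u$ be a palindrome and $1\le q\le|u|$. The suffix of $u$ of length $|u|-q$
is a palindrome iff $q$ is a period of $u$.
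\end{lemma}

\begin{proof}
The reversal of this suffix is the prefix of the same length. \qed
\end{proof}

In a periodic region, a palindrome grows until it meets an end of the region. It
can go further only if it meets both ends at once.

\begin{lemma}\label{lem:run}
Let $w(j,n]$ be a palindrome with period $p$, and let $w(\lambda,\rho]$ be its
maximal extension in $w[1..N]$ that has period $p$. Let $e\equiv j+n\pmod p$ and
$2\lambda\le e\le2\rho$. Then $e$ is alive at time $\min\{e-\lambda,\rho\}$.
Unless $e=\lambda+\rho$, it is alive at no later time.
\end{lemma}

\begin{proof}
Let $x$ be the two-sided infinite string with period $p$ that agrees with $w$ on
$(\lambda,\rho]$. By maximality, $x$ differs from $w$ at the positions $\lambda$
and $\rho+1$. We have $x[i]=x[j{+}n{+}1{-}i]$ for $i\in(j,n]$, and $(j,n]$ meets
all residue classes modulo $p$. So $x[i]=x[e{+}1{-}i]$ for all integers $i$.

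Put $t=\min\{e-\lambda,\rho\}$. Then $\lambda\le e-t\le t\le\rho$, so $w(e-t,t]$
is a palindrome. If $e\ne\lambda+\rho$, exactly one of the equalities
$e-t=\lambda$ and $t=\rho$ holds. Then exactly one of $w[e{-}t]$ and $w[t{+}1]$
equals the letter $x[e{-}t]=x[t{+}1]$, and the palindrome does not extend. \qed
\end{proof}

\section{Palindromic Tracker}\label{sec:tracker}

The \emph{tracker} has one operation, $\track(n)$, called when $w[n]$ arrives. It
reports the centers that die at time $n$ and maintains two arrays:
\begin{enumerate}
\item the bit $\alive[c]$ tells whether $c$ is currently alive;
\item $\lft[c]=0$ while $c$ is alive, and $\lft[c]=c-t+1$ once $c$ has died at
time $t$.
\end{enumerate}
Thus, for a dead center $c$, the longest palindrome with this center is
$w(\lft[c],\,c-\lft[c]]$.

\begin{proposition}\label{prop:tracker}
The calls $\track(1),\ldots,\track(N)$ can be served in $O(N)$ total time and
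space.
\end{proposition}

\begin{proof}
We keep the least alive center $g$ and, for each $j$, the list $B[j]$ of dead
centers $c$ with $\lft[c]=j$. At time $0$ the only alive center is $g=0$. At time
$n$, the subroutine $\killc(c)$ reports $c$, sets $\alive[c]\gets0$ and
$\lft[c]\gets c-n+1$, and adds $c$ to $B[c{-}n{+}1]$.
\begin{algorithmic}[1]
\Function{$\track$}{$n$}
  \State $\alive[2n{-}1]\gets1$; $\alive[2n]\gets1$ \Comment{two centers are born}
  \While{$\alive[g]=0$ \textbf{or} $w[g{-}n{+}1]\ne w[n]$}
    \State \textbf{if} $\alive[g]=1$ \textbf{then} $\killc(g)$
    \State $g\gets g+1$
  \EndWhile
  \State \textbf{for each} $c\in B[g{-}n{+}1]$ \textbf{do} $\killc(2g-c)$
\EndFunction
\end{algorithmic}
The \textbf{while} loop stops at the least center $g$ alive at time $n$, which is
at most $2n-1$. On the way it kills all dying centers below $g$. Put $j=g-n+1$,
so that $w[j..n]$ is a palindrome.

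Call a string \emph{spoiled} if it is a palindrome enclosed between two different
symbols. A center $c$ dies at time $t$ iff $w[c{-}t{+}1..t]$ is spoiled. So the
dying centers above $g$ are the centers of the spoiled suffixes of $w[j..n]$,
while $B[j]$ holds the centers of its spoiled prefixes. (The palindrome $w[j..n]$
itself is not spoiled.) Reflection of $w[j..n]$ exchanges these suffixes and
prefixes and sends a center $c$ to $2g-c$. Hence the last line kills precisely the
remaining dying centers, and it adds them to lists other than $B[j]$.

Altogether $g$ is incremented at most $2N$ times, and each of the at most $2N+1$
centers is killed at most once. \qed
\end{proof}

\begin{example}
Let $w=\mathtt{baacaab}$. At time $6$ the alive centers are $7,10,11,12$. In the
call $\track(7)$, the center $g=7$ survives. The spoiled prefixes $\mathtt{ba}$,
$\mathtt{baa}$, $\mathtt{baac}$ give $B[1]=\{2,3,4\}$, so the centers $12,11,10$
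are killed.
\end{example}

\section{Tiles and Forecasts}\label{sec:tiles}

Suppose that bits $m[0],m[1],\ldots$ arrive together with the input, $m[n]$ being
known at time $n$. Our task is to output, at each time $n\ge1$, the bit
\[
\res[n]=\bigvee\{\,m[j] : 0\le j<n,\ w(j,n]\text{ is a palindrome}\,\}.
\]
An empty disjunction is $0$. If $m$ marks the prefixes of $w$ that lie in $L$,
then $\res$ marks those that lie in $L\cdot\Pal$.

A \emph{tile of level} $k\ge0$ is a set $T=I\times J$ with $I=[a,a+s)$ and
$J=[b,b+s)$, where $s=2^k$, the numbers $a,b\ge0$ are multiples of $s$, and
$4s\le b-a\le7s$. It is \emph{active} at the times $n\in J$, and its \emph{value}
at such a time is
\[
\val_T(n)=\bigvee\{\,m[j] : j\in I,\ w(j,n]\text{ is a palindrome}\,\}.
\]
At most four tiles of each level are active at once, and they have the same $J$.

\begin{lemma}\label{lem:cover}
Every pair $(j,n)$ with $0\le j\le n-4$ belongs to a tile.
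\end{lemma}

\begin{proof}
The numbers $d_k=\lfloor n/2^k\rfloor-\lfloor j/2^k\rfloor$ satisfy $d_0\ge4$ and
$d_k\le2d_{k+1}+1$, and they vanish for large $k$. For the largest $k$ with
$d_k\ge4$ we get $d_k\le7$. \qed
\end{proof}

So $\res[n]$ is the disjunction of the values of all active tiles and of at most
three terms for the palindromes of lengths $1,2,3$. Overlaps between tiles are
harmless.

Fix a tile $T$ for the rest of the section. The interval $K=[a+b,a+b+2s)$
contains the center $j+n$ of every pair $(j,n)\in T$. For $n\in J$, let $C(n)$ be
the set of centers in $K$ that are alive at time $n$. We have
\begin{equation}\label{eq:long}
2n-e>b-a-2s\ge2s\qquad\text{for all }e\in K,\ n\in J.
\end{equation}
In particular, all centers in $K$ are born before time $b$, so $C(n)$ can only
shrink as $n$ grows.

When $|C(n)|\ge2$, we use the following notation. The two smallest elements of
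$C(n)$ are $c_0$ and $c_0+p$, so that $p<2s$. By Lemma~\ref{lem:suffix}, the
palindrome $u=w(c_0-n,n]$ has period $p$; its maximal extension with this period
is $w(\lambda,\rho]$. Finally, $\ell$ is the value of $\lft[c_0{-}p]$ at time $n$.
The algorithm will use $p$ and $\ell$, but neither $\lambda$ nor $\rho$.

\begin{lemma}\label{lem:tile}
Let $|C(n)|\ge2$. Then all elements of $C(n)$ are congruent modulo $p$. Moreover,
for $j\in I$ we have $j\ge\ell$ iff $j\ge\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:suffix}, a center $c_0+q\in K$ with $q>0$ lies in $C(n)$ iff
$q$ is a period of $u$. So $p$ is the least period of $u$. For any such period
$q$, inequality~\eqref{eq:long} gives $|u|-q=2n-(c_0+q)>2s>p$. By
Lemma~\ref{lem:fw}, $\gcd(p,q)$ is a period of $u$, and thus $p$ divides $q$.

Lemma~\ref{lem:run} applies to $e=c_0-p$, since
$2\lambda\le c_0-|u|\le e\le2n\le2\rho$. If $e-\lambda<n$, then
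$e<\lambda+\rho$, so $e$ died at time $e-\lambda+1\le n$ and $\ell=\lambda$.
Otherwise $e$ is alive at time $n$ and $\ell=0$. In this case $e<a+b$ by the
choice of $c_0$, whence $\lambda\le e-n<a$. Then both $j\ge\ell$ and
$j\ge\lambda$ hold for all $j\in I$. \qed
\end{proof}

The \emph{forecast} of $T$ made at time $n\in J$ is a bit vector $F$ indexed by
$J$. If $C(n)$ is empty, $F$ is zero. Otherwise, call $c=\max C(n)$ the
\emph{guard} of the forecast, and let $F[t]$ be the disjunction of the bits $m[j]$
over all $j\in I$ that satisfy at least one of the conditions
\begin{enumerate}
\item[(A)] $j+t=c$;
\item[(B)] $|C(n)|\ge2$, \ $j+t\equiv c\pmod p$, \ and $j\ge\ell$.
\end{enumerate}

\begin{proposition}\label{prop:forecast}
Let $F$ be the forecast of $T$ made at time $n$, and let $t\in J$, $n\le t\le N$.
\begin{enumerate}
\item If $F$ has no guard, or its guard is alive at time $t$, then
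$F[t]=\val_T(t)$.
\item If the guard of $F$ is not alive at time $t$, then $|C(t)|\le1$.
\end{enumerate}
Consequently, all forecasts of $T$ together have at most two distinct guards.
\end{proposition}

\begin{proof}
For $|C(n)|\le1$ both claims follow from $C(t)\subseteq C(n)$. Let $|C(n)|\ge2$.
Lemma~\ref{lem:run} applies to each $e\in K$ with $e\equiv c\pmod p$ and
$e\ge2\lambda$. By Lemma~\ref{lem:tile}, this includes all elements of $C(n)$.

1) Let $c$ be alive at time $t$. Then Lemma~\ref{lem:run} shows that
\begin{equation}\label{eq:cross}
t>\rho\quad\text{implies}\quad c=\lambda+\rho .
\end{equation}
Take $j\in I$ and put $e=j+t$. If $e=c$, then $w(j,t]$ is a palindrome and (A)
holds. So let $e\ne c$. In view of Lemma~\ref{lem:tile}, we must show that $e$ is
alive at time $t$ iff $e\equiv c\pmod p$ and $j\ge\lambda$.

Suppose $e$ is alive at time $t$. Then $e\in C(n)$, so $e\equiv c\pmod p$. If
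$j<\lambda$, then $t>e-\lambda$, and Lemma~\ref{lem:run} forces
$e=\lambda+\rho$. Hence $t=e-j>\rho$, and \eqref{eq:cross} gives $c=e$, a
contradiction.

Conversely, suppose $e\equiv c\pmod p$ and $j\ge\lambda$. Then
$e-\lambda\ge t\ge\lambda$, so Lemma~\ref{lem:run} shows that $e$ is alive at
time $\min\{t,\rho\}\ge n$. Thus $e\in C(n)$ and $e<c$. If $t>\rho$, then
$c>j+t>\lambda+\rho$, contrary to~\eqref{eq:cross}. So $t\le\rho$, and $e$ is
alive at time $t$.

2) If $c$ is not alive at time $t$, then
$t>\min\{c-\lambda,\rho\}\ge\min\{e-\lambda,\rho\}$ for every $e\in C(n)$. By
Lemma~\ref{lem:run}, $C(t)\subseteq\{\lambda+\rho\}$.

For the last assertion, note that the maximum of a shrinking set changes only
when it leaves the set. After this happens once, at most one center is left. \qed
\end{proof}

\begin{example}
Let $w[1..16]=\mathtt{c}(\mathtt{ab})^7\mathtt{a}$ and $T=[0,4)\times[16,20)$.
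Then $C(16)=\{17,19,21,23\}$, $p=2$, $\ell=\lft[15]=1$, and the guard is $23$.
The forecast made at time $16$ is
\[
F[16]=F[18]=m[1]\vee m[3],\qquad F[17]=F[19]=m[2].
\]
If $w[17]=\mathtt{b}$, the center $17$ dies, but the guard survives and $F[17]$
is correct. If $w[17]=\mathtt{c}$, the guard dies and $C(17)=\{17\}$. The new
forecast has $F[17]=m[0]$ and $F[18]=F[19]=0$.
\end{example}

\section{Linear Algorithm}\label{sec:linear}

Let $\beta$ be the largest power of two not exceeding the number of bits in a
machine word. As usual, a word can hold a position of the input, so
$\beta=\Omega(\log N)$. Bit vectors, including $\alive$, are packed $\beta$ bits
to a word. A segment of length $r$ can therefore be copied, shifted, cleared,
tested for zero, or combined with another one by $\vee$ in $O(r/\beta+1)$ time.
In the array $m$ we use the opposite order of bits inside each word. Reading the
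words from last to first then yields the \emph{reversal} of a segment of $m$
within the same bound.

\subsubsection{5.1. Computing a forecast}

\begin{lemma}\label{lem:cost}
Given $m$ and the arrays of the tracker, the forecast of an active tile of level
$k$ and its guard can be computed in $O(2^k/\beta+k+1)$ time.
\end{lemma}

\begin{proof}
We keep the notation of Sect.~\ref{sec:tiles}. The set $C(n)$ is given by a
segment of $\alive$ of length $2s$. To find its first one, test whether the first
half is zero and continue in the appropriate half. The lengths decrease
geometrically, so this takes $O(s/\beta+k+1)$ time. The second one and the last
one are found in the same way. This gives $c$ and, if $|C(n)|\ge2$, also $p$ and
$\ell$.

Assume $C(n)\ne\emptyset$. Let $X[i]=m[a{+}s{-}1{-}i]$ for $0\le i<s$, and put
$\delta=c-(a+b+s-1)$, so that $|\delta|\le s$. For $j=a+s-1-i$ and $t=b+i'$, we
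have
\[
j+t-c=(i'-\delta)-i .
\]
Hence the contribution of (A) to the forecast is $X$ shifted by $\delta$.

For (B), clear the bits of $X$ that correspond to $j<\ell$; they form a suffix.
By repeated doubling, find the least number $q\ge s$ of the form $2^rp$ with
$r\ge0$. Note that $q<2s$ and $r\le k$. Pad $X$ with zeros to length $q$, and
compute $Z=\fold(X)$ by the following rule:
\begin{quote}
if $|X|=p$, then $\fold(X)=X$; otherwise, split $X$ into halves $X'$ and $X''$,
compute $Y=\fold(X'\vee X'')$, and return the concatenation $YY$.
\end{quote}
By induction on $r$, we have $Z[i]=\bigvee\{X[i_1] : i_1\equiv i\pmod p\}$. Again
the lengths decrease geometrically, so the time is $O(s/\beta+k+1)$. The
contribution of (B) to $F[b{+}i']$ is $Z[(i'-\delta)\bmod q]$. These bits form the
segment of $ZZZ$ of length $s$ that starts at index $q-\delta$. \qed
\end{proof}

\subsubsection{5.2. Combining the forecasts}

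Let $J_k(n)$ be the interval of length $2^k$ that contains $n$ and starts at a
multiple of $2^k$. For each $k$ with $2^k\le n$, we keep a bit vector $A_k$
indexed by $J_k(n)$, subject to the following \emph{invariant}.
\begin{quote}
\emph{After step $n$, the vector $A_k$ is the disjunction of the latest forecasts
of all active tiles of levels at least $k$, restricted to $J_k(n)$.}
\end{quote}
When a level needs new forecasts, we rebuild it together with all lower levels.
To notice the deaths of guards, we store for each center $c$ the highest level
$\lev[c]$ at which it has ever been a guard, with initial value $0$. Let $\nu(n)$
be the exponent of the largest power of two dividing $n$. Step $n$ is as follows.
\begin{algorithmic}[1]
\Function{$\stepn$}{$n$}
  \State $\track(n)$; $h\gets\nu(n)$
  \State \textbf{for each} center $c$ reported dead \textbf{do}
         $h\gets\max\{h,\lev[c]\}$\label{ln:dead}
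  \For{$k\gets h$ \textbf{downto} $0$}\label{ln:rebuild}
    \State $A_k\gets$ the half of $A_{k+1}$ indexed by $J_k(n)$
           \Comment{zeros if $n<2^{k+1}$}
    \For{\textbf{each} active tile of level $k$}
      \State compute its forecast $F$; $A_k\gets A_k\vee F$
      \State \textbf{if} $F$ has a guard $c$ \textbf{then}
             $\lev[c]\gets\max\{\lev[c],k\}$
    \EndFor
  \EndFor
  \State \Return $A_0[n]\vee
         \bigvee_{i=1}^{\min\{3,n\}}\bigl(m[n{-}i]\wedge\alive[2n{-}i]\bigr)$
\EndFunction
\end{algorithmic}
Note that $2^h\le n$, because tiles of level $k$ are active only from time
$4\cdot2^k$ on.

\begin{lemma}\label{lem:correct}
The call $\stepn(n)$ returns $\res[n]$.
\end{lemma}

\begin{proof}
The interval $J_k(n)$ and the active tiles of level $k$ change only when $2^k$
divides $n$, and then $h\ge k$. So every tile gets a forecast as soon as it
becomes active, and nothing changes on the levels above $h$. The levels
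$h,\ldots,0$ are rebuilt in this order, which restores the invariant.

Consider an active tile $T$ of level $k$ after step $n$, and let its latest
forecast $F$ be made at time $n'\le n$. If the guard of $F$ had died at a time in
$(n',n]$, line~\ref{ln:dead} would have given $h\ge k$ at that time, and $T$
would have received a later forecast. So $F$ has no guard or its guard is still
alive, and $F[n]=\val_T(n)$ by Proposition~\ref{prop:forecast}. Thus $A_0[n]$ is
the disjunction of the values of all active tiles. By Lemma~\ref{lem:cover}, it
accounts for all palindromic suffixes of length at least $4$. The last line adds
the shorter ones. \qed
\end{proof}

\subsubsection{5.3. Time and space}

\begin{proposition}\label{prop:linear}
The bits $\res[1],\ldots,\res[N]$ can be computed online in $O(N)$ time and
space.
\end{proposition}

\begin{proof}
We use the algorithm above. By Proposition~\ref{prop:tracker}, the tracker and
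line~\ref{ln:dead} take $O(N)$ time in total. Finding $\nu(n)$ by shifts takes
$O(h+1)$ time, and by Lemma~\ref{lem:cost} the loop in line~\ref{ln:rebuild} takes
$O(2^h/\beta+(h+1)^2)$ time.

A given value of $h$ occurs in at most $9N/2^h$ steps. This is clear for $h=0$.
For $h\ge1$, in each such step either $2^h$ divides $n$ or a guard of a tile of
level $h$ dies. The first event happens at most $N/2^h$ times. At most $4N/2^h$
tiles of level $h$ become active by time $N$, each has at most two guards by
Proposition~\ref{prop:forecast}, and a center dies only once. So the second event
happens at most $8N/2^h$ times. Up to a constant factor, the total time is
therefore at most
\[
\sum_{h=0}^{\lfloor\log_2N\rfloor}\frac{N}{2^h}
\left(\frac{2^h}{\beta}+(h+1)^2\right)
=O\!\left(\frac{N\log N}{\beta}+N\right)=O(N).
\]

At time $n$, the arrays and lists have $O(n)$ entries in total, and the vectors
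$A_k$ and the scratch space of Lemma~\ref{lem:cost} fit in $O(n)$ words. The
arrays are extended as the input arrives, so $N$ need not be known in
advance. \qed
\end{proof}

To prove the theorem, set $m[0]=1$ iff the empty string is in $L$. Pass each
letter $w[n]$ to the recognizer of $L$, store its answer in $m[n]$, and output
$\stepn(n)$. By Lemma~\ref{lem:correct}, the output is $1$ iff
$w[1..n]\in L\cdot\Pal$. The additional time and space are bounded by
Proposition~\ref{prop:linear}, whose constant does not depend on $L$. The
corollary follows by applying the theorem $k$ times, starting from the language
that consists of the empty string.

\section{Conclusion}

The algorithm only compares letters for equality, so it works over any alphabet.
On machine words it uses addition, subtraction, comparisons, shifts, and Boolean
operations: the congruences in (B) are handled by $\fold$, and $\beta$ is a power
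of two. In particular, it avoids multiplication and the modulo operation, as asked
for in the conclusion of~\cite{KRS}.

Bit packing is what removes the factor $\log N$ in the final sum. We do not know
whether the theorem can be proved without word-level parallelism.

\end{document}
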